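# Convexity of the delay per packet on broadcast erasure channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter broadcasts random linear combinations of $c$ packets to $n$ receivers over independent erasure channels. Xie and Weber proved that the expected delay per packet decreases in $c$, and conjectured that it is also convex. We disprove the conjecture and locate the blocklengths at which it fails. First, we approximate the distribution and all moments of the delay, with an error bound uniform in $c$. Second, for heterogeneous receivers and any field size, we prove convexity outside a window running from order $\sqrt{\log n}$ to order $\log n\,(\log\log n)^2$. Third, we show that both ends of the window are attained, the upper one with its exact constant. With infinite field size, the conjecture holds for two receivers and fails for every sufficiently large system whose reception probabilities stay away from $0$ and $1$.

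## I. Introduction

This paper concerns the number of time slots $Y_{n:n}^{(c)}$ needed to deliver a block of $c$ packets to $n$ receivers using random linear combinations (RLC). Let $D(c)=\mathbb E[Y_{n:n}^{(c)}]/c$ be the expected delay per packet. We call a blocklength $c\ge2$ *exceptional* if
$$\Delta^2D(c)\equiv D(c+1)-2D(c)+D(c-1)<0.$$
Our main result is that all exceptional blocklengths lie in the window
$$a\sqrt{\log n}\le c\le(1+o(1))\,c^*,\qquad c^*\equiv\frac{2q_1^2}{\pi^4(1-q_1)}\,\log n\,(\log\log n)^2,\tag{1}$$
where $q_1$ is the smallest reception probability and $a>0$ is a constant. Neither the order of the lower end nor the constant at the upper end can be improved.

### A. Motivation and related work

Xie and Weber [1] proved that $D(c)$ decreases to $1/q_1$, and studied the moments of the delay when one of $c,n$ is fixed. In their conclusion they conjecture that $D$ is convex, so that each packet added to a block gains no more than the previous one. They also propose extending their analysis to the regime where $c$ grows with $n$. We address both problems, and know of no earlier resolution of the conjecture.

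For fixed $c$, Grabner and Prodinger [2] and Eryilmaz, Ozdaglar, Médard and Ahmed [3] found the mean delay up to $o(1)$, including a small periodic term. Swapna, Eryilmaz and Shroff [4] found a throughput transition at $c=\Theta(\log n)$ and studied the limiting delay distribution for $c\gg\log n$. Yang and Shroff [5] characterized the limiting throughput as $c$ scales with $n$. These last two papers allow channels with memory, which we do not. Related maxima with a growing parameter appear in [6], [7], and convexity in the sample size of moments of a single average is studied in [8], [9].

Convexity fails because the delay is an integer. Rounding produces the periodic term of [2], and inside the window (1) its oscillation in $c$ outweighs the curvature of the remaining terms. We use Janson's description of this term [10] and borrow two further ideas. Comparing blocklengths along the slowest receiver comes from the monotonicity proof in [1]. Deriving a normal quantile coupling from the beta integral comes from Carter and Pollard [11]; we need a version with complex parameters.

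### B. Outline

The model and two analytic lemmas are in §II. We give the uniform approximation in §III, prove convexity in §IV, and establish its failure in §V. Open questions are in §VI. The longer proofs are in appendices after the references.

**Table I. Summary of results**

| Result | Description | Assumption |
|---|---|---|
| Prop. 1 | Distribution and moments, uniformly in $c$ | A3 |
| Prop. 2 | $D$ is completely monotone for $n=2$ | A2 |
| Prop. 3 | $D$ is convex outside the window (1) | A1 |
| Prop. 4 | An explicit counterexample | A3 |
| Prop. 5, Cor. 1 | The window is sharp | A1, equal $q_j$ |
| Prop. 6 | Every large system is a counterexample | A2 |

## II. Model and notation

Throughout, $n\ge2$, $L=\log n$, and
$$\delta\le q_1\le\dots\le q_n\le1-\delta$$
for an arbitrary fixed $\delta>0$. Put $p_j=1-q_j$ and $\sigma_j^2=p_j/q_j^2$. The index is dropped for a single receiver or identical receivers.

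The letters $a$ and $C$ denote small and large positive constants, which may change from line to line. They, and the constants in $O(\cdot)$ and $\asymp$, depend only on $\delta$, the field size $d$, and any $\varepsilon$ or $r$ in the statement. The standard normal density, CDF and tail are $\varphi,\Phi,\bar\Phi$. The random variable (RV) $G$ has the Gumbel CDF $\Lambda(x)=\exp(-e^{-x})$ and mean $\gamma$.

### A. Discrete distributions

As in [1], the delay of receiver $j$ is $Y_j^{(c)}=\sum_{i=1}^cX_{j,i}$, with independent $X_{j,i}\sim\mathrm{Geo}((1-d^{-i})q_j)$ supported on $\{1,2,\dots\}$. The block delay is $Y_{n:n}^{(c)}=\max_jY_j^{(c)}$. We use the three assumptions of [1].

- **A1:** $d$ is a prime power or $\infty$, and the $q_j$ may differ.
- **A2:** $d=\infty$, and the $q_j$ may differ.
- **A3:** $d=\infty$, and all $q_j$ equal $q$.

For finite $d$ this model treats the receivers as independent, although physically they share coding vectors. Our finite-field results refer to this model.

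The mean $M(c)=\mathbb E[Y_{n:n}^{(c)}]$ is increasing, and direct calculation gives
$$\frac{c^2-1}{c}\,\Delta^2D(c)=\Delta^2M(c)-\frac{M(c+1)-M(c-1)}{c}+\frac{2M(c)}{c^2}.\tag{2}$$
The law of $Y_j^{(c)}$ is a convolution of geometric laws. Hence its CDF and its tail are log-concave on the integers.

### B. Continuous distributions

Let $d=\infty$. For real $c\ge1$, define $F(c,y)=I_q(c,y-c+1)$ for $y>c-1$ and $F(c,y)=0$ otherwise, where $I_q$ is the regularized incomplete beta function. This is a continuous CDF in $y$, it increases with $q$, and at integers it equals $\mathbb P(Y^{(c)}\le y)$ [1, §IV]. Put $T=1-F$ and
$$m=y+1,\quad u=qm-c,\quad\psi(s)=ps+\log(q+pe^{-s}),\quad K=\frac{\Gamma(m)\,q^cp^{m-c}}{\Gamma(c)\Gamma(m-c)}.$$
Substituting $pe^{-s}/(q+pe^{-s})$ for the variable in the beta integral $T=I_p(m-c,c)$ gives
$$T=K\mathcal J_+,\qquad F=K\mathcal J_-,\qquad\mathcal J_\pm=\int_0^\infty e^{\mp us-m\psi(\pm s)}\,ds.\tag{3}$$
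We have $a\min(s^2,|s|)\le\psi(s)\le\min(s^2,|s|)$ and $\psi(s)=pqs^2/2+O(|s|^3)$.

For finite $d$, $Y^{(c)}$ is the time of reception number $c+B_c$, where $B_c=\sum_{i\le c}(\mathrm{Geo}(1-d^{-i})-1)$ is independent of the erasures. Fix a large reference value $c_0$ and consider $c\in[c_0/2,2c_0]$. Replace $B_c$ by $B=\min(B_\infty,\lfloor\delta c_0/20\rfloor)$. Since $\mathbb E[(3/2)^{B_\infty}]\le C$, we have $\mathbb E|B_c-B|\le e^{-ac_0}$. The replacement therefore changes each receiver's delay by $O(e^{-ac_0})$, both in $L^1$ and in total variation.

For finite $d$ we define $F(c,y)$ as the average over $B$ of the infinite-field $F(c+B,y)$. The standard recurrence $I_q(c,m-c)-I_q(c+1,m-c-1)=K/(pc)$ shows that (3) still holds once $\pm\Sigma/(pc)$ is added to $\mathcal J_\pm$, where
$$\Sigma=\sum_{g\ge0}\mathbb P(B>g)\prod_{i=1}^g\Big(1+\frac{u-i}{p(c+i)}\Big).\tag{4}$$
On $\{\operatorname{Re}c>c_0/3,\ |u|<\delta c_0/20\}$ each factor has modulus at most $1.3$. So $\Sigma$ is holomorphic and bounded there, and nonnegative at real points.

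For $u\ge0$ define
$$\theta=\log\frac{m-c}{pm},\qquad\kappa(\theta)=\log\frac{qe^\theta}{1-pe^\theta},\qquad I(\theta)=\theta\kappa'(\theta)-\kappa(\theta).$$
Then $cI$ equals $m$ times the binary relative entropy of $c/m$ with respect to $q$, and
$$\theta\asymp\frac um,\quad\kappa=\log\Big(1+\frac u{pc}\Big),\quad\kappa'=\frac mc,\quad\kappa''\asymp\frac{m^2}{c^2},\quad cI\asymp\frac{u^2}m.\tag{5}$$

The next two lemmas are proved in Appendix I. In both, $\eta_0>0$ is a small constant.

**Lemma 1.** *Let $c\ge1$ and $u\ge0$. If $d<\infty$, assume also $c\in[c_0/2,2c_0]$ and $u\le\eta_0c$. Then*
$$T\asymp\frac{\sqrt c}{u+\sqrt m}\,e^{-cI}.\tag{6}$$
*If $u\ge\sqrt m$, the partial derivatives of $\ell=-\log T$ satisfy*
$$\ell_y=\theta+O(\tfrac1u),\quad\ell_c=-\kappa+O(\tfrac1c+\tfrac1u),\quad\ell_{yy},\ell_{cy}=O(\tfrac1m),\quad\ell_{cc}=O(\tfrac1c).\tag{7}$$

**Lemma 2.** *Let $c=c_0$ be large. On the complex domain*
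$$\Omega(\eta_0)=\{(t,w):|t-c|<\eta_0c,\ |\operatorname{Re}w|<\eta_0\sqrt c,\ |\operatorname{Im}w|<\eta_0(1+|\operatorname{Re}w|)\}$$
*there is a holomorphic function $z(t,w)$, real at real points, with $F(t,\,t/q-1+\sigma\sqrt t\,w)=\Phi(z)$ and*
$$\partial_t^i\partial_w^k(z-w)=O\big((1+|w|)^{2-k}c^{-i-1/2}\big),\qquad 0\le i\le2,\ 0\le k\le1.\tag{8}$$
*The inverse function $w(t,z)$ satisfies (8) with $w$ and $z$ interchanged.*

## III. Joint dependence of RLC delay on $c$ and $n$

For identical receivers, define $b=b(c)$ by $T(c,b)=1/n$, and let $\theta=\theta(c)$ be evaluated at $y=b$.

**Proposition 1.** *Assume A3 and $n\ge C$. For every $c\in\mathbb N$ we have $\theta\asymp\sqrt{L/(c+L)}$ and*
$$\big|\mathbb P(Y_{n:n}^{(c)}\le y)-\Lambda(\theta(y-b))\big|\le\frac CL\,e^{-\theta|y-b|/2},\qquad y\in\mathbb Z.\tag{9}$$
*Consequently, for each $r\in\mathbb N$,*
$$\mathbb E\big[(Y_{n:n}^{(c)}-b)^r\big]=\mathbb E\big[(\lceil b+G/\theta\rceil-b)^r\big]+O(\theta^{-r}/L).\tag{10}$$
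*The same holds for identical receivers and finite $d$, provided $c\ge CL$.*

The proof is in Appendix II. By [10, Thm. 2.3 and Ex. 2.7],
$$H_\theta(b)\equiv\mathbb E\lceil b+G/\theta\rceil=b+\frac\gamma\theta+\frac12+h_\theta(b),\qquad h_\theta(b)=\sum_{k\ne0}\frac{\Gamma(1-2\pi\mathrm ik/\theta)}{2\pi\mathrm ik}\,e^{2\pi\mathrm ikb}.\tag{11}$$
Under A3 we therefore have, for all $c$ simultaneously,
$$M(c)=H_\theta(b)+O\big(1/(\theta L)\big).\tag{12}$$
The error is $o(1)$ whenever $c=o(\log^3n)$. The corresponding bounds in [1, §VI] require fixed $c$ and leave a gap of $c$ slots.

## IV. Convexity of the delay per packet in $c$

### A. Two receivers

**Proposition 2.** *Assume A2 and $n=2$. Put $x=\sqrt{p_1/p_2}\ge1$ and $\chi(\omega)=q_1q_2/|1-\sqrt{p_1p_2}\,e^{\mathrm i\omega}|^2$. Then*
$$D(c)=\frac1{q_1}+\frac1\pi\int_0^\pi\chi(\omega)^{c-1}\,\frac{-\chi'(\omega)\,x\sin\omega}{x^2-2x\cos\omega+1}\,d\omega.\tag{13}$$
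*Hence $D$ is completely monotone, and in particular strictly convex.*

*Proof.* Let $W=Y_2^{(c)}-Y_1^{(c)}$, so that $M(c)=c/q_1+\mathbb E[W_+]$ and $\mathbb E[(xe^{\mathrm i\omega})^W]=\chi(\omega)^c$. Fourier inversion and integration by parts give
$$k\,\mathbb P(W=k)=\frac{c\,x^{-k}}\pi\int_0^\pi\chi^{c-1}(-\chi')\sin k\omega\,d\omega.$$
For $x>1$, summing over $k\ge1$ gives (13). The case $x=1$ follows by dominated convergence. On $(0,\pi)$ we have $0<\chi<1$ and $\chi'<0$, so the integral is a positive mixture of decreasing geometric sequences. ∎

### B. Any number of receivers

**Proposition 3.** *Assume A1 and let $\varepsilon>0$. There are $a,C>0$ such that, for every $n\ge2$, we have $\Delta^2D(c)>0$ whenever*

*i) $2\le c\le a\sqrt{\log n}$, or*

*ii) $c\ge(1+\varepsilon)c^*+C$.*

The proof is in Appendix III. No separation between the $q_j$ is required.

## V. Failure of convexity

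### A. An explicit counterexample

**Proposition 4.** *Assume A3 with $q=0.99$ and $n=10^{10}$. Then $c=32$ is exceptional.*

*Proof.* Let $\pi_k=\binom{c+k-1}kq^cp^k$ and $x_k=n\sum_{i\ge k}\pi_i$. Then
$$M(c)-c=\sum_{k\ge1}\big(1-(1-x_k/n)^n\big).$$
For $c=31,32,33$ we have $x_8>30$, so the first eight terms sum to $8$ within $10^{-11}$. Replacing the others by $1-e^{-x_k}$ changes the sum by less than $10^{-9}$. For $k\ge9$, the ratio $\pi_{k+1}/\pi_k=p(c+k)/(k+1)$ is at most $0.042$. A few terms thus give the following values, each correct within $5\times10^{-5}$.

| $c$ | $n\pi_9$ | $x_9$ | $x_{10}$ | $x_{11}$ | $\sum_{k\ge12}x_k$ | $M(c)-c$ |
|---|---|---|---|---|---|---|
| 31 | 1.55186 | 1.61633 | 0.06447 | 0.00240 | 0.00009 | 8.86629 |
| 32 | 1.98238 | 2.06687 | 0.08450 | 0.00322 | 0.00012 | 8.95778 |
| 33 | 2.51452 | 2.62442 | 0.10990 | 0.00429 | 0.00016 | 9.03603 |

It follows that $\Delta^2D(32)<-2\times10^{-5}$. ∎

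### B. Identical receivers

**Proposition 5.** *Assume A1 with all $q_j$ equal, and let $0<\varepsilon<1/2$. There is $C$ such that, for $n\ge C$, the interval $[(1-\varepsilon)N,N]$ contains an exceptional blocklength whenever*
$$C\sqrt{\log n}\le N\le(1-\varepsilon)c^*\quad(d=\infty),\qquad C\log n\le N\le(1-\varepsilon)c^*\quad(d<\infty).$$

The proof is in Appendix IV. Together with Prop. 3 it gives the following.

**Corollary 1.** *Fix $q\in(0,1)$ and $d$, and let $n\to\infty$. The largest exceptional blocklength is*
$$(1+o(1))\,\frac{2q^2}{\pi^4(1-q)}\,\log n\,(\log\log n)^2.$$
*If $d=\infty$, the smallest is $\Theta(\sqrt{\log n})$.*

### C. Heterogeneous receivers

**Proposition 6.** *Assume A2. There is $n_0(\delta)$ such that, for every $n\ge n_0$ and every $(q_1,\dots,q_n)\in[\delta,1-\delta]^n$, some blocklength $c\asymp\log n$ is exceptional.*

The proof is in Appendix IV.

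## VI. Conclusion

The convexity conjecture of [1] is false. It becomes true, for heterogeneous receivers and any field size, once the window (1) is removed, and this window is sharp in the sense of Corollary 1.

Two questions remain. Under A2, the least number of receivers admitting a counterexample lies between $3$ and $10^{10}$, and we have not determined it. For identical receivers and finite $d$, our results place the first exceptional blocklength only between orders $\sqrt{\log n}$ and $\log n$.

## Appendix I. Proofs from §II

*Proof of Lemma 1.* Since $m-c\ge pm$, Stirling's formula gives $K\asymp\sqrt c\,e^{-cI}$. The bounds on $\psi$ give $\mathcal J_+\asymp1/(u+\sqrt m)$. This proves (6).

With $\Psi=\Gamma'/\Gamma$,
$$\partial_y\log K=\Psi(m)-\Psi(m-c)+\log p,\qquad\partial_c\log K=\Psi(m-c)-\Psi(c)+\log(q/p).$$
As $\Psi(x)=\log x+O(1/x)$ and $\Psi'(x)=O(1/x)$, the function $-\log K$ satisfies (7). Each derivative of $\mathcal J_+$ of order $i\le2$ is bounded by $C\int_0^\infty s^ie^{-us}ds=O(u^{-i-1})$. For $u\ge\sqrt m$, the corresponding derivative of $\log\mathcal J_+$ is therefore $O(u^{-i})$, which proves (7).

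For finite $d$, the added term $\Sigma/(pc)$ is nonnegative. By Cauchy's estimate its derivatives of order $i\le2$ are $O(c^{-i-1})$, so the same bounds hold. ∎

*Proof of Lemma 2.* With $t$ in place of $c$ in (3), we have $u=\sqrt{pt}\,w$ and $qm=t+u$. Take $\eta$ small and consider first the part of $\Omega(\eta)$ where $\operatorname{Re}w>-\eta$. Until the last paragraph, constants do not depend on $\eta$. Stirling's formula gives
$$K=\sqrt{pt}\,\varphi(w)\exp O\big((1+|w|)^3/\sqrt c\big).$$

For $s\ge0$, both $m\psi(s)$ and $pts^2/2$ have real part at least $ac\min(s,s^2)$, and they differ by $O(|u|s^2+cs^3)$. Also $\operatorname{Re}u\ge\sqrt c\,(a|w|-1)$. Using $|e^{-A}-e^{-A'}|\le|A-A'|e^{-\min(\operatorname{Re}A,\operatorname{Re}A')}$ and rescaling $s$ by $\sqrt c$, we obtain
$$\mathcal J_+=\int_0^\infty e^{-us-pts^2/2}ds+O(1/c)=\frac{\bar\Phi(w)}{\sqrt{pt}\,\varphi(w)}+O(1/c).$$
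The error absorbs $\Sigma/(pt)$. Since $|\bar\Phi(w)/\varphi(w)|\asymp1/(1+|w|)$ in this region,
$$T=\bar\Phi(w)e^E,\qquad E\text{ holomorphic},\quad|E|\le C(1+|w|)^3/\sqrt c.$$

Let $\lambda=\log\bar\Phi$. By the asymptotic expansion of the Mills ratio, $\lambda$ is holomorphic in a fixed narrow sector containing a neighborhood of $[0,\infty)$, with $|\lambda'(z)|\asymp1+|z|$ and $\lambda''=O(1)$. Hence on a disc $|z-w|\le a(1+|w|)$,
$$|\lambda(z)-\lambda(w)|\ge a(1+|w|)\,|z-w|.$$
For small $\eta$, Rouché's theorem gives a unique solution of $\lambda(z)=\lambda(w)+E$ in this disc. It is holomorphic in $(t,w)$, and $z-w=O((1+|w|)^2/\sqrt c)$.

The same argument with $\mathcal J_-$ covers $\operatorname{Re}w<\eta$. Both solutions equal $\Phi^{-1}(F)$ at real points, so they agree on the overlap. On a smaller domain, Rouché's theorem also gives the inverse function, with the same bound. Cauchy's estimates, with radii of order $c$ and $1+|w|$, then yield (8) on $\Omega(\eta_0)$ for small $\eta_0$. ∎

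## Appendix II. Proofs from §III

*Proof of Prop. 1.* The prefactor in (6) lies between $a/(1+u^2/m)$ and $C$. Hence at $y=b$, by (5),
$$cI=L+O(\log L),\quad u^2\asymp mL,\quad m\asymp c+L,\quad\theta\asymp\sqrt{L/m}.\tag{14}$$
These relations hold for real $c$ as well.

Put $x=\theta(y-b)$. If $|x|\le\sqrt L$, then $|y-b|=O(\sqrt m)=o(u)$. So (7) and Taylor's theorem give
$$nT(c,y)=\exp\big(-x+O((1+x^2)/L)\big).$$
Thus $F^n=\Lambda(x+O((1+x^2)/L))$, which proves (9) in this range. Outside it, log-concavity gives $nT\le e^{-3x/4}$ for $x>\sqrt L$ and $F^n\le e^{-|x|}$ for $x<-\sqrt L$. The Gumbel tails satisfy the same bounds, and $e^{-|x|/4}\le C/L$ there. This proves (9).

By summation by parts, the error in (10) is at most
$$\frac CL\sum_{y\in\mathbb Z}(1+|y-b|)^{r-1}e^{-\theta|y-b|/2}=O(\theta^{-r}/L).$$

For finite $d$ and $c\ge CL$, the range $|x|\le\sqrt L$ lies within that of Lemma 1. The true tail differs from $T$ by $O(e^{-ac})\le n^{-2}$, so the estimate in this range holds for the true law. That law is log-concave, and the rest of the proof is unchanged. ∎

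## Appendix III. Proofs from §IV

Throughout this appendix, $t\in\{c-1,c,c+1\}$.

### A. Proof of Prop. 3 i)

We may assume that $n$ is large and $c\le\sqrt L$. Let $y_*=\lfloor L/(2\log(1/\delta))\rfloor$. For integers $y\ge y_*$,
$$\mathbb P(Y_j^{(t)}>y)\asymp\tau_j(t,y)\equiv\begin{cases}(q_jy/p_j)^{t-1}p_j^y/(t-1)!,&d=\infty,\\ d^t(p_j+q_j/d)^y,&d<\infty.\end{cases}$$
For $d=\infty$, this holds because the last term of $\sum_{i<t}\binom yiq_j^ip_j^{y-i}$ dominates and $t^2=O(y)$. For finite $d$, decoding fails exactly when all received coding vectors lie in one of $(d^t-1)/(d-1)$ hyperplanes. This has probability $(p_j+q_j/d)^y$ for one hyperplane and $(p_j+q_j/d^2)^y$ for two at once, so Bonferroni's inequalities apply.

Let $S(t,y)=\sum_j\tau_j(t,y)$ for real $y\ge y_*$. Then $\sqrt n\le S(t,y_*)\le n^2$ and $-C\le\partial_y\log S\le-a$. So $S(t,y)=1$ has a unique root $y_t\asymp L$. The bounds $\mathbb P(Y_{n:n}^{(t)}>y)\le CS$ and $\mathbb P(Y_{n:n}^{(t)}\le y)\le e^{-aS}$ give $M(t)=y_t+O(1)$.

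For $y\asymp L$ we have $1\le\tau_j(c+1,y)/\tau_j(c-1,y)\le CL^2$, so $y_{c+1}-y_{c-1}=O(\log L)$. With $\bar y=(y_{c+1}+y_{c-1})/2$, the formulas for $\tau_j$ then give
$$\tau_j(c,\bar y)^2\le C\,\tau_j(c+1,y_{c+1})\,\tau_j(c-1,y_{c-1}).$$
By Cauchy–Schwarz, $S(c,\bar y)\le C$. Hence $y_c\le\bar y+C$, and $\Delta^2M(c)\ge-C$. The right side of (2) is thus at least $aL/c^2-C-C(\log L)/c$. This is positive when $c/\sqrt L$ is small. ∎

### B. Proof of Prop. 3 ii)

After renaming $\varepsilon$, it suffices to prove $\Delta^2D(c)>0$ for small $\varepsilon$, large $c$, and
$$\log n\le L_c\equiv\frac{\pi^4\sigma_1^2\,c}{2(1+\varepsilon)^6\log^2c}.$$
In particular $n=e^{o(c)}$. Write $M(t)=\mathbb E[Y_1^{(t)}]+R(t)$. Since
$$q_1\mathbb E[Y_1^{(t)}]=t+\sum_{i\le t}(d^i-1)^{-1},$$
the first term contributes $0$ to $\Delta^2D(c)$ if $d=\infty$, and at least $ac^{-3}$ otherwise. We choose small constants $\eta_1\gg\eta\gg\eta'$, in that order.

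**Case 1: $q_2-q_1>\eta'$.** Here constants may depend on $\eta'$. Chernoff's bound gives $R(t)\le ne^{-ac}$, which settles finite $d$.

Let $d=\infty$ and $R_j(t)=\mathbb E[(Y_j^{(t)}-Y_1^{(t)})_+]=\sum_yF_1T_j$. By Prop. 2 each $R_j(t)/t$ is convex. Restricting the integral for the second difference of (13) to $[1/c,2/c]$ gives $\Delta^2(R_2/c)\ge ac^{-7}\chi(0)^c$.

Let $Y_2'$ be an independent copy of $Y_2$. With $x$ as in Prop. 2,
$$0\le\sum_{j\ge2}R_j-R\le n^2\sum_yF_1T_2^2=n^2\,\mathbb E[(\min(Y_2,Y_2')-Y_1)_+]\le Cn^2\,\mathbb E\big[x^{(Y_2+Y_2')/2-Y_1}\big].$$
For $X\sim\mathrm{Geo}(q_2)$, the strict Jensen inequality and compactness give $(\mathbb Ex^{X/2})^2\le e^{-a}\,\mathbb Ex^X$. The last expectation above is therefore at most $(e^{-a}\chi(0))^t$. Hence $\Delta^2(R/c)>0$.

**Case 2: $q_2-q_1\le\eta'$.** Now $a,C$ do not depend on $\eta,\eta'$. Call a quantity *negligible* if it is $O(e^{-\alpha c})$ for some $\alpha>0$ that may depend on $\eta$ but not on $\eta'$.

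By Chernoff's bound, deleting all receivers with $q_j>q_1+\eta$ changes $R$ negligibly. We delete them, and use the functions $F_j$ of §II-B with $c_0=c$. Put
$$Q(t,y)=F_1\Big(1-\prod_{j\ge2}F_j\Big),\qquad\tilde R(t)=\int Q(t,y)\,dy.$$
Then $R(t)=\sum_{y\in\mathbb Z}Q(t,y)$ up to a negligible error. Let $\mathcal I$ be the interval with endpoints $\lfloor c/q_1\pm\eta c\rfloor$. Since $Q\le\min(F_1,nT_1)$, the sum and integral of $Q$ outside the interior of $\mathcal I$ are negligible.

We first prove convexity for $\tilde R$, and then show that $R-\tilde R$ is too small to destroy it.

*Step 1: a Gaussian coupling.* For $|z|\le\eta_1\sqrt c$, define $y_j(t,z)$ by $F_j(t,y_j)=\Phi(z)$. Extend it continuously to all real $z$, linearly with slope $\sqrt t$. Then $y_j\le y_1$, and $\partial_zy_j\asymp\sqrt c$ by Lemma 2. With independent standard normal RVs $Z_j$, up to a negligible error,
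$$\tilde R(t)=\mathbb E\Big[\max_jy_j(t,Z_j)\Big]-\mathbb E[y_1(t,Z_1)].$$
Let $J$ be the maximizing index at $t=c$. Since $y_J\le y_1$, we have $Z_J\ge Z_1$. Define
$$\Xi=\mathbb E[Z_J]=\mathbb E[Z_J-Z_1],\qquad z_0=\sqrt c/\log^4c,\qquad\Pi=\mathbb P(J\ne1,\ Z_J\ge z_0).$$
We claim that
$$\mathbb P(J\ne1)\le C\,\Xi,\qquad\Pi\le2\Xi/z_0,\qquad\Xi\ge ae^{-C\eta'^2c},\qquad\tilde R(c)\le C\sqrt c\,\Xi.\tag{15}$$

Given the other $Z_j$, there is a threshold $\tau$ such that $J=1$ exactly when $Z_1>\tau$. Otherwise $Z_J\ge\tau$. Thus $\Xi\ge\mathbb E[(\tau-Z_1)_+]$. Each $\mathbb E[Z_j\mathbf 1_{J=j}]$ is nonnegative, so also $\Xi\ge\mathbb E[Z_1\mathbf 1_{J=1}]=\mathbb E[\varphi(\tau)]$. Using the former bound on $\{\tau\ge0\}$ and the latter on $\{\tau<0\}$ gives $\mathbb E[\Phi(\tau)]\le C\,\Xi$. This is the first inequality.

Given the other $Z_j$, the event defining $\Pi$ is either empty or $\{Z_1<\tau\}$. At least half of its probability therefore lies in $\{Z_1\le0\}$, where $Z_J-Z_1\ge z_0$. This gives the second inequality.

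Next, $y_1(c,0)-y_2(c,0)\le C(\eta'c+1)$, so $\mathbb P(J\ne1)\ge\frac12\bar\Phi(C\eta'\sqrt c+1)$. This gives the third. We fix $\eta'$ so small that all our negligible errors are $o(c^{-3}\Xi)$, and omit them from now on. The fourth inequality follows from $y_J(c,Z_J)-y_1(c,Z_1)\le C\sqrt c\,(Z_J-Z_1)$.

*Step 2: convexity before rounding.* Let $v_j(z)$ be the second difference of $t\mapsto y_j(t,z)/t$ at $c$. By Lemma 2, for $|z|\le\eta_1\sqrt c$,
$$v_j(0)=O(c^{-3}),\qquad v_j'(z)=\tfrac34\sigma_jc^{-5/2}+O((1+|z|)c^{-3}).$$
Outside this range $v_j'\sim\frac34c^{-5/2}$. Hence $\mathbb E[v_j(Z_j)]=O(c^{-3})$, and for small $\eta_1$ the function $v_j(z)-ac^{-5/2}z$ is increasing. The indicator $\mathbf 1_{J=j}$ also increases with $Z_j$. Chebyshev's association inequality gives
$$\mathbb E\big[(v_j(Z_j)-ac^{-5/2}Z_j)\mathbf 1_{J=j}\big]\ge\mathbb E[v_j(Z_j)]\,\mathbb P(J=j).$$
Now $\max_jy_j(t,Z_j)\ge y_J(t,Z_J)$, with equality at $t=c$. Summing over $j$ and using (15), we get
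$$\Delta^2(\tilde R/c)\ge\mathbb E[v_J(Z_J)-v_1(Z_1)]\ge ac^{-5/2}\,\Xi-Cc^{-3}\,\mathbb P(J\ne1)\ge ac^{-5/2}\,\Xi.\tag{16}$$
It remains to show that $R(t)-\tilde R(t)=o(c^{-3/2}\Xi)$ for all three values of $t$.

*Step 3: a bound on a high derivative of $Q$.* Let $k=\lceil(1+\varepsilon)\log c\rceil$ and $\rho=k/(2\pi)$. Fix a real $y\in\mathcal I$, and put $z_j=\Phi^{-1}(F_j(c,y))$ and $s_j=-\log F_j(c,y)$. Note that $|z_j|\le C\eta\sqrt c$.

Call a receiver $j\ge2$ *high* if $z_j\ge z_0$ and *low* otherwise. Let $U$ and $V$ be the sums of $s_j$ over the low and high receivers, respectively, and let $S=U+V$. A hat denotes the same quantity evaluated at $(t,y+\zeta)$, where $\zeta\in\mathbb C$ and $|\zeta|\le8\rho$, with the two classes kept fixed. Thus $\hat Q=\hat F_1(1-e^{-\hat U-\hat V})$.

By Lemma 2, $|\hat z_j-z_j|\le(1+C\eta)(|\zeta|+C)/(\sigma_1\sqrt c)$. In a thin strip around the real axis, the derivative of $\log(-\log\Phi(z))$ has modulus at most $(\operatorname{Re}z)_++C$. Hence $\hat s_j=s_je^{e_j}$, where
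$$|e_j|\le(1+C\eta)\,\frac{(|\zeta|+C)((z_j)_++C)}{\sigma_1\sqrt c}\le C\eta\log c.\tag{17}$$
Using also $|(\log\Phi)'(z)|\le C(1+|z|)$, we obtain
$$|\hat F_1|\le c^{C\eta}F_1,\qquad|\hat U-U|\le CU/\log^3c,\qquad|\hat V|\le c^{C\eta}V.$$

On the smaller disc $|\zeta|\le\rho$ we also have
$$\operatorname{Re}\hat V\ge aV-1.\tag{18}$$
To see this, suppose first that $z_j\le(1+\varepsilon)\sqrt{2L_c}$. For small $\eta$, (17) and the definition of $L_c$ give
$$|e_j|\le(1+C\eta+o(1))\,\frac{\pi}{2(1+\varepsilon)}\le\frac\pi{2+\varepsilon},$$
so $\operatorname{Re}\hat s_j\ge as_j$. The remaining receivers contribute at most $nc^{C\eta}e^{-(1+\varepsilon)^2L_c}=o(1)$ to both $V$ and $|\hat V|$. This proves (18), and it is here that the constant in $c^*$ enters.

Cauchy's estimate bounds $(2\pi)^{-k}|f^{(k)}(y)|$ by the supremum of $|f|$ on a disc times a factor. For radius $\rho$ the factor is $k!/k^k\le C\sqrt k\,c^{-1-\varepsilon}$. For radius $8\rho$ it is smaller by $8^{-k}\le c^{-2}$. We split $\hat Q$ in one of two ways.

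- If $S>\log^2c$, write $\hat Q=\hat F_1-\hat F_1e^{-\hat U-\hat V}$. Here $F_1\le2Q$. The first term has modulus at most $2c^{C\eta}Q$ on the large disc. By (18), the second has modulus at most $c^{-4}Q$ on the small disc.
- If $S\le\log^2c$, write $\hat Q=\hat F_1(1-e^{-\hat U})+\hat F_1e^{-\hat U}(1-e^{-\hat V})$. The first term has modulus at most $Cc^{C\eta}Q$ on the large disc. By (18), the second has modulus at most $Cc^{C\eta}F_1e^{-U}\min(1,V)$ on the small disc.

For small $\eta$ we conclude that
$$(2\pi)^{-k}|\partial_y^kQ(t,y)|\le c^{-3}Q(c,y)+c^{-1-\varepsilon/2}\,W(y),\qquad W=\mathbf 1_{S\le\log^2c}\,F_1e^{-U}\min(1,V).\tag{19}$$

*Step 4: the rounding error.* A high receiver satisfies $-\partial_ys_j\ge az_0s_j/\sqrt c=as_j/\log^4c$. The maximum is attained at $y$ by a high receiver with density $F_1e^{-S}\sum_{j\text{ high}}(-\partial_ys_j)$, whose integral over $\mathcal I$ is at most $\Pi$. Therefore
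$$\int_{\mathcal I\cap\{V\le1\}}W\,dy\le e\int_{\mathcal I}F_1e^{-S}V\,dy\le C\,\Pi\log^4c.$$

Next, $F_1e^{-U}(1-e^{-V})$ is the probability that receiver $1$ and all low receivers finish by time $y$ while some high receiver does not. This event implies $J\ne1$ and $Z_J\ge z_0$, so $W\le2\Pi$. The function $S$ decreases, and $-S'\ge a/\log^4c$ wherever $V>1$. The set $\{V>1,\ S\le\log^2c\}$ thus has measure at most $C\log^6c$. Altogether, $\int_{\mathcal I}W\le C\,\Pi\log^6c$.

Apply the Euler–Maclaurin formula of order $k$ on $\mathcal I$. Its boundary terms are negligible, by Cauchy's estimate and the bound $|\hat Q|\le Cc^{C\eta}Q$ on the small disc. Its remainder is at most $4(2\pi)^{-k}\int_{\mathcal I}|\partial_y^kQ|$. By (19) and (15),
$$|R(t)-\tilde R(t)|\le Cc^{-5/2}\,\Xi+Cc^{-3/2-\varepsilon/2}(\log c)^{10}\,\Xi=o(c^{-3/2}\Xi).$$
With (16), this gives $\Delta^2(R/c)>0$, and hence $\Delta^2D(c)>0$. ∎

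## Appendix IV. Proofs from §V

Both proofs find a run of blocklengths on which $b(c)$ is almost linear, with a slope supplied by the following lemma. Put $A(\theta)=\theta^{-1/2}e^{-\pi^2/\theta}$.

**Lemma 3.** *Every interval of length $\beta\le1/2$ contains a number $s$ with the following property. For all $b\in\mathbb R$ and $0<\theta\le\log(1/\delta)$, there is an integer $0\le i\le C/\beta^2$ such that*
$$H_\theta(b+s(i+1))-2H_\theta(b+si)+H_\theta(b+s(i-1))\le-a\beta^2A(\theta).$$

*Proof.* Since $|\Gamma(1+\mathrm ix)|^2=\pi x/\sinh\pi x$, formula (11) shows that the first Fourier coefficient satisfies $|\hat h_\theta(1)|\asymp A(\theta)$, and that $|h_\theta'|\le CA(\theta)$.

The given interval has a subinterval of length $\beta/4$ at distance at least $\beta/4$ from $\mathbb Z$. Let $P$ be a power of two in $[C_1/\beta^2,2C_1/\beta^2)$, with $C_1$ large. Choose an odd multiple $s$ of $1/P$ in that subinterval.

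The periodic function $f(x)=h_\theta(x+s)-2h_\theta(x)+h_\theta(x-s)$ has mean zero, and
$$|\hat f(1)|=4\sin^2(\pi s)\,|\hat h_\theta(1)|\ge a\beta^2A(\theta).$$
Integrating $f$ against a suitable translate of $1+\cos2\pi x$ shows that $\min f\le-|\hat f(1)|$. The points $b+si$, $0\le i<P$, are spaced $1/P$ apart modulo $1$, and $|f'|\le CA(\theta)$. For large $C_1$, one of them satisfies $f\le-|\hat f(1)|/2$. ∎

*Proof of Prop. 5.* For finite $d$ take $c_0=N$. Regard $b$ and $\theta$ as smooth functions of real $c\in[(1-\varepsilon)N,N]$. By (14), $\theta$ varies by at most a constant factor there.

By (5), $\kappa/\theta\le C\log(2m/c)\le C\sqrt{m/c}$. Differentiating $\ell(c,b(c))=L$ and using (7) and (14), we obtain
$$b'=\frac{\kappa(\theta)}\theta+o(\theta),\qquad b''=O\Big(\frac1{c\theta}\Big),\qquad\theta'=O\Big(\frac1c\Big).\tag{20}$$
Since $(\kappa/\theta)'=I/\theta^2$ and $I'=\theta\kappa''$, (5) also gives
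$$\frac{d(\kappa/\theta)}{d\log I}=\frac{I^2}{\theta^3\kappa''}\asymp\theta.$$
As $c$ crosses the middle half of our interval, $\log I$ changes by at least $\varepsilon/4$, by (14). So the values of $b'$ on the middle half cover an interval of length $\beta\asymp\theta$. Take $s$ from Lemma 3, choose $c_1$ in the middle half with $b'(c_1)=s$, and put $b_1=b(c_1)$, $\theta_1=\theta(c_1)$.

By (11), $H_\theta(b)$ is uniformly Lipschitz in $b$ and $1/\theta$. For integers $c$ with $|c-c_1|\le C\theta_1^{-2}=o(N)$, formulas (12) and (20) give
$$M(c)=H_{\theta_1}(b_1+s(c-c_1))+O\big(\theta_1^{-5}/N+\theta_1^{-1}/L\big).$$
Now use Lemma 3, identity (2), and the bound $M(c)=O(N+L)$. For one of these integers,
$$\frac{c^2-1}c\,\Delta^2D(c)\le-a\,\theta_1^{3/2}e^{-\pi^2/\theta_1}+C\Big(\frac{\theta_1^{-5}}N+\frac{\theta_1^{-1}}L+\frac L{N^2}\Big).\tag{21}$$

If $N\le L$, then $\theta_1\asymp1$, and (21) is negative once $N/\sqrt L$ and $n$ are large.

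Suppose $L\le N\le(1-\varepsilon)c^*$. Then $I=\frac12\sigma^2\theta_1^2(1+O(\theta_1))$, and (14) gives
$$\frac{\pi^2}{\theta_1}\le(1+o(1))\,\pi^2\sigma\sqrt{\frac N{2L}}+C\le\Big(1-\frac\varepsilon3\Big)\log L.$$
The negative term in (21) then has size at least $L^{-1+\varepsilon/4}$, while the others are $O(L^{-1}\log^5L)$. So (21) is again negative. ∎

*Proof of Prop. 6.* Take $s\in[2/\delta,2/\delta+1/2]$ from Lemma 3. For real $c\ge1$, define $b(c)$ by $\sum_jT_j(c,b(c))=1$. Comparison with identical receivers at $q=\delta$ and $q=1-\delta$, using (14), gives
$$aL\le b(c)\le c/\delta+C(\sqrt{cL}+L).$$
Hence $b(c)-sc$ attains its maximum at some $c_1\le CL$, and $b_1=b(c_1)\ge sc_1+aL$. By maximality,
$$\sum_jT_j(c_1+t,b_1+st)\le1\qquad(t\ge1-c_1),\tag{22}$$
with equality at $t=0$.

Put $\nu=c_1/(b_1+1)\le\delta/2$. At $(c_1,b_1)$ every receiver has $u\asymp m\asymp L$, so Lemma 1 applies. If $c_1/L$ were too small, then $\kappa=\log(1+u/(pc_1))$ would be large for every receiver. By (7), every term of (22) would then be strictly increasing at $t=0$, which is impossible. Therefore $c_1\asymp L$.

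For bounded $t$ and $x$, (7) now gives
$$T_j(c_1+t,b_1+st+x)=\pi_j\exp\big(\xi_jt-\theta_jx+O(1/L)\big).\tag{23}$$
Here $\sum_j\pi_j=1$, $\max_j\pi_j\le e^{-aL}$, and
$$\theta_j=\log\frac{1-\nu}{p_j}\asymp1,\qquad\xi_j=g(q_j)-g(\nu),\qquad g(q)=\log q+(s-1)\log(1-q).$$

Averaging (22) over $t=\pm1$ gives $\sum_j\pi_j\cosh\xi_j\le1+O(1/L)$. Hence $\sum_j\pi_j\xi_j^2=O(1/L)$. Let $\theta$ be the value of $\theta_j$ at an index minimizing $|\xi_j|$. Since $g'\le-1$ on $[\delta,1-\delta]$, we have $|\theta_j-\theta|\le C|\xi_j|$ for every $j$. The sum of (23) over $j$ is therefore $e^{-\theta x}+o(1)$.

It follows that, for integers $c=c_1+t$ and $y=b_1+st+x$ with $t$ and $x$ bounded,
$$\mathbb P(Y_{n:n}^{(c)}\le y)=\Lambda(\theta x)+o(1).$$
Log-concavity of $\prod_jF_j$ and of each $T_j$ bounds both tails by $Ce^{-a|x|}$. Summing over $y$ gives $M(c)=H_\theta(b_1+s(c-c_1))+o(1)$ for bounded $c-c_1$, uniformly in the $q_j$.

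By Lemma 3, some $c=c_1+O(1)$ has $\Delta^2M(c)\le-a$. Since $2M(c)/c^2=O(1/L)$, identity (2) shows that this $c$ is exceptional. ∎
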